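\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\DD}{{\mathscr D}}
\newcommand{\SSS}{{\mathscr S}}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\Lip}{{\rm Lip}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf Quantum Energy Inequalities from a phase space condition in any dimension}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip
{\small\noindent{\bf Abstract.}
We give a necessary and sufficient condition for the spacetime-averaged energy density of a quantum field theory to be bounded below independently of the state. It applies in every spacetime dimension, to any theory whose energy density obeys linear energy bounds at short distances. No Lagrangian, conformal symmetry or integrability is assumed. The condition concerns only those states from which local operations can extract little energy. It asks that, in these states, the probability of a very negative outcome for the averaged energy density tend to zero uniformly, at any rate whatever.

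As a consequence, quantum energy inequalities follow from a compactness condition which does not mention the energy density. In particular, a scale-invariant theory can violate them only if states of bounded extractable energy accumulate at a state which is not locally normal.}

\section{Introduction}

Classical matter usually has nonnegative energy density, and much of general relativity rests on this fact. A quantum field cannot share the property~\cite{EGJ}. Ford noticed that unrestricted negative energy would conflict with the second law of thermodynamics~\cite{Ford}. The restrictions that he anticipated are now called quantum energy inequalities (QEIs): lower bounds on weighted averages of the energy density which are the same for all states. For free fields they are well understood; see~\cite{FewLect,Fliss} for reviews.

Interacting fields are much harder. Fewster and Hollands~\cite{FH}, extending an argument of Flanagan~\cite{Flan}, proved a sharp QEI for two-dimensional conformal field theories. Later results cover the massive Ising model~\cite{BCF}, some other integrable models~\cite{BCM} and the sine-Gordon model~\cite{FC}, all in two dimensions. The paper~\cite{FH} ends by asking what happens for interacting fields in higher dimensions. Because a model of Olum and Graham~\cite{OG} casts doubt on bounds along worldlines, it recommends averaging over spacetime volumes.

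What is known in general dimension stops short of such a bound. Bostelmann and Fewster~\cite{BF} derive state-dependent inequalities from operator product expansions. Much, Passegger and Verch~\cite{MPV} prove an approximate QEI, controlled by a state-dependent parameter. Fliss and Rolph~\cite{FR} bound the null energy integrated over entire transverse planes, and large $N$ evidence has led to a conjectured local bound on null energy in interacting conformal theories~\cite{FFKP}. It has also long been suspected that QEIs are tied to the phase space conditions of Haag and Swieca~\cite{HS} and of Buchholz and Wichmann~\cite{BW}; see~\cite{FewStab,FOP}. These conditions cannot be the whole answer. The nonminimally coupled scalar field has the same local algebras as the minimally coupled one, yet it violates every state-independent bound~\cite{FO}.

In this paper we identify a phase space condition which does suffice. The usual conditions say that states of bounded \emph{total} energy form a small set when restricted to a bounded region. We replace the total energy by the energy which can be \emph{extracted} by operations in a somewhat larger region. Theorem~\ref{thm:main} shows that the resulting condition implies a state-independent QEI for spacetime averages, with compactly supported weights and canonical scaling, in any dimension. It also shows that a weaker version of the condition, involving only the negative tail of a probability distribution, is necessary and sufficient.

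Several earlier ideas enter the argument. The energy extractable by local operations was studied for finite systems in~\cite{FFH,ASRSM}. Wall~\cite{Wall} obtained local energy conditions by minimising the energy while holding part of the state fixed; this led to the entropic inequalities of~\cite{CF,HLM}, whose bounds depend on the state. Fewster and Verch~\cite{FV} deduced the existence of passive states from QEIs, and our result goes in the opposite direction. From analysis we borrow Widman's hole-filling device~\cite{Wid} and a penalised minimisation in the spirit of Ekeland~\cite{Eke}.

Section~\ref{sec:formal} explains the mechanism informally, and Section~\ref{sec:axioms} states the axioms. The theorem is proved in Section~\ref{sec:QEI}, which ends with some applications. The Appendix contains a decomposition of weight functions.

The limits of the result should be stated at the outset. It is an axiomatic theorem: we assume linear energy bounds, and we do not verify these or the phase space condition in any particular interacting model of dimension $d\ge3$. The constants are not explicit. Worldline averages and the null energy are not treated.

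\section{Cooling and negative energy}\label{sec:formal}

This section is formal, and nothing later depends on it. Let $Q(r)$ be the energy in a ball of radius $r$, averaged over a short time $\delta$, with the edge of the ball smoothed over the same distance. Given a state $\psi$, let $W(r)$ be the greatest energy that an operation inside the ball can remove. Such an operation changes $Q(r)$ and the Hamiltonian $H$ by the same amount. Hence, if $\psi'$ is the optimally cooled state,
\begin{equation}
\psi(Q(r))=W(r)+\psi'(Q(r)).
\end{equation}
Little energy is left to extract from $\psi'$: in the ball of radius $r+\delta$ there is at most $W(r+\delta)-W(r)$. Suppose now that the energy in each cell of size $\delta$ is at least $-a$ times the energy extractable near that cell, less a constant. Energies extracted from separate cells add, so
\begin{equation}
\psi(Q(r))\ge W(r)-a\,[W(r+\delta)-W(r)]-{\rm const}.
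\end{equation}
When we average over $r$, the increments telescope. A coefficient $a$ at scale $\delta$ therefore yields a coefficient $O(a\delta)$ at scale one. If the weight falls off slowly enough, the first term even absorbs the second, and a QEI results.

We would like to iterate this improvement, but there are two obstacles. First, each step multiplies the constant by the number of cells. We counter this by measuring the averaged energy density with poor resolution, which costs little energy. The large constant is then needed only for very negative outcomes, and the phase space condition says that these are rare.

Second, the iteration needs a starting point. The energy bounds allow each cell to hold a fixed fraction of the total energy, and this error too is multiplied by the number of cells. We therefore run a preliminary iteration, without cooling, in which the error is a multiple of $H^{d+1}$. An error of this kind shrinks under subdivision. The outcome is a lower bound of order $-(1+H)^\gamma$ for every $\gamma>0$, which is good enough to start the main iteration.

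\section{Axiomatic framework}\label{sec:axioms}

Points of Minkowski space $\RR^d$, $d\ge2$, are written $y=(t,x)$. We use the norm $|y|=|t|+|x|$, whose open balls $O_r$ about the origin are double cones. If $B\subset\RR^{d-1}$ is open and bounded, $D_t(B)$ is the open domain of dependence of $\{t\}\times B$. Test functions are real.

\subsection{Axioms}

{\noindent\bf A. Local algebras and energy positivity}
\begin{enumerate}
\item Each bounded open region $O$ has a von Neumann algebra $\Aa(O)$ on a separable Hilbert space. The algebras increase with $O$, those of spacelike separated regions commute, and $\Aa(\emptyset)={\mathbb C}1$.
\item Translations act covariantly through a strongly continuous unitary group. The Hamiltonian $H$ is nonnegative and annihilates a unit vector $\Omega$, whose state we call $\omega$.
\end{enumerate}

{\noindent\bf B. Energy density}

\smallskip\noindent
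For $f\in C_0^\infty(\RR^d)$ there is a symmetric operator $T(f)=\int f(y)T_{00}(y)\,dy$ on $\DD=\bigcap_nD(H^n)$, which is linear in $f$ and translation covariant. We write $T_\ell(f)=T(f(\cdot/\ell))$.
\begin{enumerate}
\item There are constants $m$ and $C_T$ such that, for $\supp f\subset O_1$ and $0<\ell\le1$,
\begin{equation}\label{eq:Hbound}
\|T_\ell(f)(1+\ell H)^{-1}\|\le C_T\|f\|_{C^m}.
\end{equation}
\item If $\supp f\subset O$, the closure of $T(f)$ is affiliated with $\Aa(O)$.
\item If $f(t,x)=\alpha(t)$ throughout the causal future and past of $O$, and $\kappa=\int\alpha\,dt$, then the closure of $\kappa H-T(f)$ is affiliated with the commutant $\Aa(O)'$.
\end{enumerate}

Axiom B.3 says that the energy density generates time translations. Axiom B.1 is the counterpart of the Goodman--Wallach estimate~\cite{GW} used in~\cite{FH}, and its scaling says that $T_{00}$ has dimension $d$. It is a two-sided bound involving the total energy, so it is not itself a QEI. A similar framework, with polynomial bounds, is used in~\cite{MPV}. Lorentz invariance will not be needed.

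For $0<\ell\le1$, the data $O\mapsto\Aa(\ell O)$, $\ell H$ and $T_\ell$ obey the axioms with the same constants. We call this the \emph{theory at scale $\ell$}.

\subsection{Consequences of the energy bound}

By covariance, $[H,T(f)]=iT(\partial_tf)$. Thus if $K=\kappa H-T(f)$, each of the operators ${\rm ad}_H^j(K)(1+H)^{-1}$, $j\ge0$, is bounded. The commutator theorems (\cite{FL,Fro} and Prop.~2.1 of~\cite{TL}) then show that $K$ is essentially self-adjoint on $\DD$, that $e^{isK}$ preserves $\DD$, and that
\begin{equation}\label{eq:flow}
e^{-isK}(1+H)^ke^{isK}\le e^{C|s|}(1+H)^k\qquad(k=1,2,\dots).
\end{equation}
Here $C$ is controlled by $k$ and finitely many of the norms just mentioned. For $k=1$ one may take $C=\|[H,K](1+H)^{-1}\|$. We do not distinguish $K$ from its closure. Operator monotonicity of the square root gives $|K|\le\|K(1+H)^{-1}\|(1+H)$.

We also need the estimate
\begin{equation}\label{eq:comm}
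\|[\theta(H/E),T(f)]\|\le C_\theta\|T(\partial_tf)(1+H)^{-1}\|\qquad(\theta\in C_0^\infty(\RR),\ E\ge1).
\end{equation}
To see it, put $R=(1+H/E)^{-1}$, so that $\|(1+H)R\|\le E$, and write $\theta(H/E)=\tilde\theta(H/E)R$ with $\tilde\theta\in C_0^\infty(\RR)$. Let $n$ be the norm on the right of~\eqref{eq:comm}. Then $\|[R,T(f)]\|\le n$ and $\|[e^{isH/E},T(f)]R\|\le|s|n$, and Fourier inversion of $\tilde\theta$ finishes the argument.

\subsection{Extractable energy}

A \emph{state} will mean a positive trace-class operator $\psi$ of finite energy, not necessarily normalised. We write $\psi(A)={\rm Tr}\,\psi A$. An \emph{operation in $O$} is a map
\begin{equation}
\Phi\psi=\int K_\sigma\psi K_\sigma^*\,d\nu(\sigma),\qquad K_\sigma\in\Aa(O),\qquad\int K_\sigma^*K_\sigma\,d\nu(\sigma)=1,
\end{equation}
for which $(\Phi\psi)(H)\le C_\Phi\,\psi(1+H)$ with some constant $C_\Phi$. It leaves unchanged the distribution of any self-adjoint operator affiliated with $\Aa(O)'$. The \emph{extractable energy} is
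\begin{equation}
W(\psi;O)=\sup_\Phi\,\bigl[\psi(H)-(\Phi\psi)(H)\bigr],
\end{equation}
where $\Phi$ runs over operations in $O$. Evidently $0\le W(\psi;O)\le\psi(H)$. Moreover $W$ increases with $O$, and is convex and homogeneous in $\psi$.

\begin{Lem}\label{lem:W}
(a) Let $\Phi$ be an operation in $O$, and let $\Phi_1$ be obtained by restricting its integral to a measurable set (possibly everything). Then
$W(\Phi_1\psi;O)\le W(\psi;O)+(\Phi\psi)(H)-\psi(H)$.

(b) If $B_1,\dots,B_n$ are balls with disjoint closures and each $D_t(B_i)$ lies in $O$, then $\sum_iW(\psi;D_t(B_i))\le W(\psi;O)$.
\end{Lem}
{\noindent\em Proof:} (a) If $\Psi$ is an operation in $O$, so is $\Psi\Phi_1+(\Phi-\Phi_1)$. The energy it extracts from $\psi$ is $\psi(H)-(\Phi\psi)(H)$ plus the energy that $\Psi$ extracts from $\Phi_1\psi$.

(b) Choose $f_i$ as in B.3 for the region $D_t(B_i)$, with $\kappa=1$. By taking its support close to $\{t\}\times B_i$, we may arrange that this support is spacelike to the other double cones. An operation $\Phi_i$ in $D_t(B_i)$ changes the expectation values of $H$ and $T(f_i)$ by the same amount. Operations in the other double cones commute with $\Phi_i$ and do not change that of $T(f_i)$. The energy extracted by $\Phi_1\cdots\Phi_n$ is therefore the sum of the energies extracted separately. \qed

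\section{Quantum Energy Inequalities}\label{sec:QEI}

\subsection{Main result}

Call $f$ a \emph{regular weight} if $f=g^M$, where $0\le g\in C_0^\infty(\RR^d)$ and $M\ge\max(m,d)+2$ is an integer. The usual bump function, equal to $\exp[-1/(1-t^2-|x|^2)]$ in the Euclidean unit ball, is regular. Let $\SSS_\ell(\Lambda,w_0)$ be the set of normalised states with
\begin{equation}
W(\psi;O_{\Lambda\ell})\le w_0/\ell .
\end{equation}
All probability densities below are smooth and compactly supported, and $\ell$ always ranges over $(0,1]$.

\begin{Thm}\label{thm:main}
In a theory obeying Axioms A and B, the following are equivalent.
\begin{itemize}
\item[(i)] For every regular weight $f$ there is a constant $C_f$ such that the quantum energy inequality
\begin{equation}\label{eq:QEI}
\int f(y/\ell)\,\langle T_{00}(y)\rangle_\psi\,dy\ \ge\ -C_f
\end{equation}
holds for all normalised states $\psi$ and all $\ell$.
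\item[(ii)] There exist $\Lambda\ge1$, $w_0>0$ and a probability density $u$ supported in $O_{1/16}$ with the following property. For each $\eps>0$ there is $\lambda>0$ such that
\begin{equation}
\psi\Bigl(1_{(-\infty,-\lambda)}\bigl(T_\ell(\mu*u)\bigr)\Bigr)\le\eps
\end{equation}
for all $\ell$, all $\psi\in\SSS_\ell(\Lambda,w_0)$ and all probability densities $\mu$ supported in $O_{1/16}$.
\end{itemize}
Both are implied by the following phase space condition.
\begin{itemize}
\item[(iii)] There exist $\Lambda\ge1$ and $w_0>0$ with the following property. For each $\eps>0$ there is $\eps'>0$ such that $\psi(P)\le\eps$ for all $\ell$, all $\psi\in\SSS_\ell(\Lambda,w_0)$ and all projections $P\in\Aa(O_\ell)$ with $\omega(P)\le\eps'$.
\end{itemize}
\end{Thm}
{\noindent\em Remarks:} 1) Condition (iii) says that local events which are rare in the vacuum remain rare in states from which little energy can be extracted. Corollary~\ref{cor:CFT} expresses it as compactness.\\
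2) No relation between $\eps$ and $\lambda$ or $\eps'$ is required, and $\Lambda$ may be as large, and $w_0$ as small, as one likes. Condition (ii) assumes nothing about expectation values.\\
3) By~\eqref{eq:QEI}, the energy density averaged over a region of size $\ell$ is at least $-{\rm const}\cdot\ell^{-d}$, as for free fields.

\medskip
{\noindent\em Proof:} If (i) holds, take $u$ to be regular. By translation covariance every $T_\ell(\mu*u)$ is bounded below by $-C_u$, which gives (ii). If (iii) holds, take any $u$. The spectral projection in (ii) belongs to $\Aa(O_\ell)$, and by~\eqref{eq:Hbound} its vacuum expectation value is at most a constant times $\lambda^{-2}$. So (iii) implies (ii).

From now on we assume (ii) and prove (i). We work in the theory at an arbitrary scale $\ell$, suppress $\ell$, and abbreviate $W(\psi;O_\Lambda)$ to $W(\psi)$. After some preparation, the proof proceeds in three stages. It uses three lemmas whose proofs are deferred to Sect.~\ref{sec:lemmas}.

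\medskip
{\noindent\bf Preparation.} For each $\eps>0$ there is $\lambda_*(\eps)>0$ such that
\begin{equation}\label{eq:tight}
\psi\Bigl(1_{(-\infty,-\lambda_*(\eps))}\bigl(T(\mu*u)\bigr)\Bigr)\le\eps\,(1+W(\psi))
\end{equation}
for \emph{all} normalised states. Indeed, if $W(\psi)>w_0$, put $p=w_0/W(\psi)$. By convexity, (ii) applies to $p\psi+(1-p)\omega$, and we use it with $\eps\min(1,w_0)$ in place of $\eps$.

Fix a test function $v\ge|\partial_tu|$ which is supported in $O_{3/4}$, vanishes for $|t|\ge1/8$, and depends only on $t$ when $|x|\le1/2$. Fix also a regular probability density $\varphi^0$ supported in $O_1$. A \emph{kernel} is a probability density supported in $O_1$ whose $C^{m+1}$ norm is at most the largest of those of $u$, $v/\!\int v$ and $\varphi^0$. The letter $C$ denotes constants which may depend on these choices, on $d$, $m$, $C_T$, $\Lambda$, and on any regular weight under discussion. They do not depend on $\ell$, on the state, on a kernel or $\mu$, or on the parameters $a,b,\rho,\delta,E$ below.

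For $k\in\{1,d+1\}$, we say that ${\sf P}_k(a,b,\rho)$ holds if, in the theory at every scale, there is a kernel $\varphi$ such that
\begin{equation}\label{eq:P}
\psi(T(\varphi))\ge-aW(\psi)-b\,\psi(1)-\rho\,\psi(H^k)\qquad\hbox{for all states }\psi.
\end{equation}
Assume this. For $0<\delta\le1$, take the kernel $\varphi$ belonging to the theory at relative scale $\delta$, and put $\varphi_\delta=\delta^{-d}\varphi(\cdot/\delta)$. Then
\[
\psi\bigl(T(\varphi_\delta(\cdot-y))\bigr)\ge-a\delta^{1-d}\,W(\psi;y+O_{\Lambda\delta})-\delta^{-d}\bigl[b\,\psi(1)+\rho\delta^k\psi(H^k)\bigr].
\]
For fixed $t$ and a function $h$ on $\RR^{d-1}$, define
\[
Q(h)=Q_{\delta,t}(h)=\int h(x)\,T\bigl(\varphi_\delta(\cdot-(t,x))\bigr)\,dx,
\]
so that $T(\varphi_\delta*f)=\int Q_{\delta,t}(f(t,\cdot))\,dt$. We write $Q(B)$ if $h$ is the indicator function of $B$. The sets $B$ will be open subsets of a fixed bounded set, and we put
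\[
B^+=\{x:{\rm dist}(x,B)<\Lambda\delta\},\qquad B^-=\{x:{\rm dist}(x,B^c)>\delta\}.
\]
Now sum the last inequality over those points of $B$ which lie in a cubic lattice of spacing $3\Lambda\delta$. Apply Lemma~\ref{lem:W}(b) and integrate over the position of the lattice. With $a'=(3\Lambda)^{d-1}a$, the result is
\begin{equation}\label{eq:slice}
\psi(Q(B))\ge-a'\,W(\psi;D_t(B^+))-C\delta^{-d}\bigl[b\,\psi(1)+\rho\delta^k\psi(H^k)\bigr].
\end{equation}

The first lemma reduces a constant $b$ to roughly $\sqrt{ab}$. It is the only place where (ii) is used.

\begin{Lem}\label{lem:measure}
Let $1\le a\le b$ and $0<\rho\le1$, and let $\mu$ be a probability density supported in $O_{1/16}$. Suppose that~\eqref{eq:P} holds with $\varphi$ replaced by $\mu*h$, for each of the three functions $h=u$ and $h=v\pm\partial_tu$. Then there is a kernel for which~\eqref{eq:P} holds with $(a,b,\rho)$ replaced by
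\[
\Bigl(Ca,\ \ C\sqrt{ab\log(2b/a)}+C\lambda_*(a/b),\ \ C\rho\Bigr).
\]
\end{Lem}

The second is the cooling argument of Section~\ref{sec:formal}. Since cooling need not preserve higher moments of $H$, we need it in two versions.

\begin{Lem}\label{lem:cool}
Let $\psi$ be a normalised state and fix $t$. In each of the two cases below there is an increasing set function $w$, independent of $\delta$, with $w(\emptyset)=0$ and $w\le\psi(H)$, such that
\begin{equation}\label{eq:cool}
\psi(Q(B))\ge w(B^-)-a'\bigl[w(B^+)-w(B^-)\bigr]-\beta .
\end{equation}
\begin{itemize}
\item[(a)] ${\sf P}_1(a,b,\rho)$ holds and $0<\delta\le1$. In this case $w(B)=W(\psi;D_t(B))$ and $\beta=C\delta^{-d}[b+\rho\delta\,\psi(H)]$.
\item[(b)] $\psi$ is supported in the spectral subspace $H\le E$ for some $E\ge2$, ${\sf P}_k(a,b,E^{-k(4d+5)})$ holds with $k=d+1$ and $a\ge1$, and $1/E\le\delta\le1$. In this case $\beta=C(a+b)\delta^{-d-1}$.
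\end{itemize}
\end{Lem}

We shall use~\eqref{eq:cool} in integrated form. Let $h\ge0$ be compactly supported, with $\Lambda\delta\,\Lip h\le\tau$, and put $B_s=\{h>s\}$. Then $Q(h)=\int_0^{\sup h}Q(B_s)\,ds$. We have $B_s^-\supset B_{s+\tau}$ for all $s\ge0$, and $B_s^+\subset B_{s-\tau}$ for $s>\tau$. Consequently
\[
\int_0^\infty\bigl[w(B_s^+)-w(B_s^-)\bigr]ds\le\tau\,w(B_0^+)+\int_0^\tau w(B_s)\,ds\le2\tau\,w(B_0^+).
\]
It follows that, for every $\sigma\ge0$,
\begin{equation}\label{eq:layer}
\psi(Q(h))\ge(\sigma-\tau)_+\,w(B_\sigma)-2a'\tau\,w(B_0^+)-\beta\sup h .
\end{equation}
The third lemma sums this over many scales in such a way that the terms in $w$ cancel.

\begin{Lem}\label{lem:weights}
For each regular weight $f$ there is $c_1\in(0,1]$ with the following property. Let $\psi$ be normalised, $a'\ge1$ and $\delta_j=c_12^{-j}/a'$. Suppose that for every $t$ there is a set function $w$ as in Lemma~\ref{lem:cool} such that~\eqref{eq:cool} holds at each of the scales $\delta_0,\dots,\delta_J$, with $\beta\le\beta_0\delta_j^{-d-1}$. Then
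\begin{equation}
\psi(T(f))\ge-C(a')^{d+1}\beta_0-C\,4^{-J}\psi(1+H).
\end{equation}
\end{Lem}

{\noindent\bf Stage 1.} Let $k=d+1$. We claim that for every $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{eq:stage1}
{\sf P}_k(C_\eta\rho^{-\eta},C_\eta\rho^{-\eta},\rho)\quad\hbox{holds for all }0<\rho\le1.
\end{equation}
Let $\delta\le1/16$ be small and put $N=\delta^{-d}$. Suppose that ${\sf P}_k(\Gamma,N\Gamma,\rho)$ holds, with $\rho\le1$ and $\Gamma\ge1+\lambda_*(N^{-2})$. For each of the three functions $h$ in Lemma~\ref{lem:measure}, integrate~\eqref{eq:slice} over the level sets of $h(t,\cdot)$ and then over $t$. All the regions $D_t(B^+)$ which occur lie in $O_\Lambda$. So the hypothesis of that lemma holds with $\mu=\varphi_\delta$ and parameters
\[
(C\Gamma,\ CN^2\Gamma,\ C\delta\rho).
\]
The lemma gives ${\sf P}_k(\Gamma',N\Gamma',C_1\delta\rho)$ with $\Gamma'=C_1(\log N)^{1/2}\Gamma$, where $C_1$ is independent of $\delta$.

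Fix $\delta$ so small that $C_1\delta\le\delta^{1/2}$ and $C_1(\log N)^{1/2}\le\delta^{-\eta/2}$. By~\eqref{eq:Hbound}, ${\sf P}_k(\Gamma_0,N\Gamma_0,1)$ holds for large $\Gamma_0$. After $n$ steps we reach $\rho=\delta^{n/2}$ and $\Gamma=\Gamma_0\rho^{-\eta}$. This proves~\eqref{eq:stage1}.

\medskip
{\noindent\bf Stage 2.} We claim that for every regular $f$ and every $\gamma>0$,
\begin{equation}\label{eq:stage2}
T(f)\ge-C_\gamma(1+H)^\gamma .
\end{equation}
First let $\psi$ be normalised and supported in $H\le E$. Given $\eta\in(0,1/4)$, Stage 1 supplies the hypothesis of Lemma~\ref{lem:cool}(b) with $a=b=C_\eta'E^\eta$. Take $J=\lceil\frac12\log_2E\rceil$ in Lemma~\ref{lem:weights}. For large $E$ we have $\delta_J\ge1/E$, so the lemma applies and bounds $\psi(T(f))$ below by a constant times $-E^{(d+2)\eta}$. Bounded values of $E$ are covered by~\eqref{eq:Hbound}. As $\eta$ is arbitrary, $\psi(T(f))\ge-C_\gamma E^\gamma$ for all $E\ge1$.

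Now take a smooth dyadic partition $\sum_{j\ge0}\theta_j(H)^2=1$, in which $\theta_j=\theta(2^{-j}\cdot)$ for $j\ge1$, with $\supp\theta\subset[1/2,2]$, and $\theta_0$ is compactly supported. For $\xi\in\DD$ and $\xi_j=\theta_j(H)\xi$,
\[
\langle\xi,T(f)\xi\rangle=\sum_j\langle\xi_j,T(f)\xi_j\rangle+\sum_j\langle\xi_j,[\theta_j(H),T(f)]\xi\rangle .
\]
The first sum is at least $-C_\gamma\sum_j2^{j\gamma}\|\xi_j\|^2$. By~\eqref{eq:comm}, the second has modulus at most $C\|\xi\|\sum_j\|\xi_j\|$. The Cauchy--Schwarz inequality bounds this by $C_\gamma\sum_j2^{j\gamma}\|\xi_j\|^2$, and~\eqref{eq:stage2} follows.

\medskip
{\noindent\bf Stage 3.} Now let $k=1$. We choose a new small $\delta$, and again put $N=\delta^{-d}$. Suppose that ${\sf P}_1(\Gamma,N\Gamma,\rho)$ holds with $\Gamma\ge1/\delta$. For the three functions $h$ of Lemma~\ref{lem:measure}, apply Lemma~\ref{lem:cool}(a) and~\eqref{eq:layer}, with $\sigma=0$ and $\tau=C\delta$, and integrate over $t$. This gives the hypothesis of Lemma~\ref{lem:measure} with parameters
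\[
(C\delta\Gamma,\ CN^2\Gamma,\ C\delta^{1-d}\rho),
\]
provided the last of these is at most one. The geometric mean of the first two is $C\delta^{1/2}N\Gamma$. So we obtain ${\sf P}_1(\Gamma',N\Gamma',C\delta^{1-d}\rho)$ with
\[
\Gamma'=C\sqrt{\delta\log(1/\delta)}\;\Gamma+C\lambda_*(\delta N^{-2}).
\]
Fix $\delta$ so that the coefficient of $\Gamma$ is at most $1/2$. We have shown that there are constants $A\ge1$ and $\Gamma_*\ge1/\delta$ such that, whenever $\Gamma\ge\Gamma_*$ and $A\rho\le1$,
\begin{equation}\label{eq:contract}
{\sf P}_1(\Gamma,N\Gamma,\rho)\ \Longrightarrow\ {\sf P}_1(\Gamma',N\Gamma',A\rho),\qquad\Gamma'=\tfrac12\Gamma+\Gamma_* .
\end{equation}

Choose $\gamma'>0$ with $(2A)^{\gamma'}\le2$, and apply~\eqref{eq:stage2} to $f=\varphi^0$ with $\gamma=\gamma'/(1+\gamma')$. By Young's inequality, there is $\Gamma_0\ge\Gamma_*$ such that ${\sf P}_1(\Gamma,N\Gamma,\rho)$ holds with $\Gamma=\Gamma_0\rho^{-\gamma'}$, for all $0<\rho\le1$. Start from $\rho=(2A)^{-n}$ and use~\eqref{eq:contract} $n$ times. We find that
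\begin{equation}
{\sf P}_1(\Gamma_\infty,N\Gamma_\infty,2^{-n})\quad\hbox{holds for every }n,\qquad\Gamma_\infty=\Gamma_0+2\Gamma_* .
\end{equation}

Finally, let $f$ be regular and $\psi$ normalised. Lemmas~\ref{lem:cool}(a) and~\ref{lem:weights} give, for all $n$ and $J$,
\[
\psi(T(f))\ge-C\Gamma_\infty^{d+1}\bigl[N\Gamma_\infty+2^{-n}\psi(H)\bigr]-C\,4^{-J}\psi(1+H).
\]
Letting $n,J\to\infty$ removes all dependence on $\psi$. No constant depends on $\ell$, so (i) is proved. \qed

\subsection{Proofs of the lemmas}\label{sec:lemmas}

{\noindent\em Proof of Lemma~\ref{lem:measure}:} Let $\psi$ be normalised, with $\psi(H^k)<\infty$. Put
\[
S=T(\mu*u),\quad V=T(\mu*v),\quad r=\rho\,\psi(H^k),\quad Z=\psi(V)+aW(\psi)+b+r .
\]
Adding the hypotheses for $h=v\pm\partial_tu$ shows that $Z\ge0$.

We first bound the energy $\Delta(s)=\psi_s(H)-\psi(H)$ which is injected by passing to $\psi_s=e^{isS}\psi e^{-isS}$. This is an operation in $O_{1/8}$. By our choice of $v$, Axiom B.3 applies to $\mu*v$ and $O_{1/8}$, with $\kappa=\int v(t,0)\,dt$. Together with Lemma~\ref{lem:W}(a) and~\eqref{eq:flow}, it gives
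\[
\psi_s(V)=\psi(V)+\kappa\Delta(s),\qquad W(\psi_s)\le W(\psi)+\Delta(s),\qquad\rho\,\psi_s(H^k)\le Ce^{C|s|}(1+r).
\]
Applying the hypotheses for $h=v\pm\partial_tu$ to $\psi_s$, we find
\[
|\Delta'(s)|=|\psi_s(T(\mu*\partial_tu))|\le(\kappa+a)\Delta(s)+Z+Ce^{C|s|}(1+r).
\]
Since $a\ge1$, Gronwall's inequality yields
\begin{equation}\label{eq:kick}
\Delta(s)\le C|s|e^{Ca|s|}(Z+1+r).
\end{equation}

Next we measure $S$ with resolution $\lambda=\sqrt{ab}\ge a$. The operation $\Phi$ which does so has Kraus operators
\[
K_\sigma=(2\pi\lambda^2)^{-1/4}\exp\bigl[-(S-\sigma)^2/4\lambda^2\bigr],\qquad\sigma\in\RR .
\]
A Gaussian integral shows that $\Phi\psi$ is the average of $\psi_s$ over a centred Gaussian variable $s$ of variance $1/(4\lambda^2)$. Hence, for some constant $C_0$,
\begin{equation}\label{eq:cost}
(\Phi\psi)(H)-\psi(H)\le\frac{C_0}{\lambda}(Z+1+r),\qquad\rho\,(\Phi\psi)(H^k)\le C(1+r).
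\end{equation}
The outcome $\sigma$ is distributed as $S+\lambda z$, where $z$ is an independent standard normal variable. Put
\[
Y=2\lambda_*(a/b)+\lambda\sqrt{8\log(2b/a)},
\]
and split $\Phi\psi=\psi_++\psi_-$ according to whether $\sigma\ge-Y$ or $\sigma<-Y$. Because $K_\sigma$ commutes with $S$, we have $\psi(S)=\psi_+(S)+\psi_-(S)$.

For every real $s'$ we have $s'\,{\rm Prob}(s'+\lambda z\ge-Y)\ge-Y-\lambda$. Therefore $\psi_+(S)\ge-Y-\lambda$. An outcome below $-Y$ requires $S<-Y/2$ or $\lambda z<-Y/2$, so~\eqref{eq:tight} gives
\[
\psi_-(1)\le\frac ab\,(2+W(\psi)).
\]
Now apply the hypothesis for $h=u$ to $\psi_-$, and use Lemma~\ref{lem:W}(a) and~\eqref{eq:cost}. With $c=C_0a/\lambda\le C_0$, this gives
\[
\psi_-(S)\ge-aW(\psi)-c(Z+1+r)-a(2+W(\psi))-C(1+r).
\]
Insert the definition of $Z$, and note that $cb=C_0\lambda$. Adding the two contributions, we obtain
\[
\psi(S+cV)\ge-CaW(\psi)-Y-C\lambda-Cr .
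\]
The number $c$ does not depend on $\psi$, and $\varphi=\mu*(u+cv)/(1+c\int v)$ is the required kernel. \qed

{\noindent\em Proof of Lemma~\ref{lem:cool}:} The weight defining $Q(B)$ depends only on time in the causal future and past of $D_t(B^-)$, and its time integral there is one. By B.3,
\[
K=H-Q(B)\quad\hbox{is affiliated with}\quad\Aa(D_t(B^-))'.
\]

(a) Let $\Phi$ be an operation in $D_t(B^-)$ which extracts energy $e\ge0$ from $\psi$. Then $\psi(Q(B))=e+(\Phi\psi)(Q(B))$. By Lemma~\ref{lem:W}(a), $W(\Phi\psi;D_t(B^+))\le w(B^+)-e$. Apply~\eqref{eq:slice} to $\Phi\psi$, and let $e$ tend to $w(B^-)$.

(b) We relax the requirement that the state be unchanged outside the cooled region. Let $\|\cdot\|_B$ be the norm of a functional restricted to $\Aa(D_t(B))'$. Put $L=E^{2d+2}$ and $E_1=L^2E=E^{4d+5}$, and define
\[
I(B)=\inf_\chi\,\bigl[\chi(H)+L\|\chi-\psi\|_B\bigr],\qquad w(B)=I(\emptyset)-I(B),
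\]
where $\chi$ runs over all states, normalised or not. Then $I$ is decreasing and $0\le I\le\psi(H)$, so $w$ has the stated properties. Choose $\chi$ with
\begin{equation}\label{eq:chi}
\chi(H)+L\|\chi-\psi\|_{B^-}\le I(B^-)+1 .
\end{equation}
In particular $\chi(H)\le E+1$ and $\chi(1)\le2$. We shall cut off $\chi$ first in $K$ and then in $H$.

By~\eqref{eq:Hbound},
\[
\|K(1+H)^{-1}\|\le C\delta^{-d}\le CE^d,\qquad\|[H,K](1+H)^{-1}\|\le C\delta^{-d-1}\le CE^{d+1}.
\]
It follows that $\psi(K^2)\le CL$ and $\psi(K^4)\le CL^2$. Let $G=\exp(-K^2/L^2)$ and $\chi_1=G\chi G$. The operator $G$ is a Gaussian average of $e^{isK}$, with $s$ of order $1/L$. So convexity and~\eqref{eq:flow} give
\[
\chi_1(H)\le\chi(H)+CE^{d+1}L^{-1}\chi(1+H)\le\chi(H)+C .
\]
Also $\|G\psi G-\psi\|\le2\psi((1-G)^2)^{1/2}\le2\psi(K^4)^{1/2}/L^2\le C/L$. As $G$ is a contraction in $\Aa(D_t(B^-))'$, we conclude that $\|\chi_1-\psi\|_{B^-}\le\|\chi-\psi\|_{B^-}+C/L$. Finally, $KG^2$ lies in the same algebra and has norm at most $L$, while $|K(1-G^2)|\le2K^2/L$. Hence
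\begin{equation}\label{eq:K1}
\chi_1(K)=\chi(KG^2)\ge\psi(K)-L\|\chi-\psi\|_{B^-}-C,\qquad\chi_1(K^2)\le CL^2 .
\end{equation}

Let $\theta=\theta(H/E_1)$, where the function $\theta\in C_0^\infty((-1,1))$ takes values in $[0,1]$ and equals one on $[0,1/2]$. Put $\chi_2=\theta\chi_1\theta$. Then $\chi_2$ is supported in $H\le E_1$, and $\chi_2(H)\le\chi_1(H)$. Since
\[
\chi_1\bigl((1-\theta)^2\bigr)\le\chi_1\bigl((1-\theta^2)^2\bigr)\le2\chi_1(H)/E_1\le C/L^2,
\]
we have $\|\chi_2-\chi_1\|\le C/L$. Thus $\chi_2$ obeys~\eqref{eq:chi} with a constant $C$ in place of $1$. Moreover,
\begin{equation}\label{eq:K2}
\chi_2(K)=\chi_1(K)-\chi_1\bigl((1-\theta^2)K\bigr)+\chi_1(\theta[K,\theta])\ge\chi_1(K)-C\delta^{-d-1},
\end{equation}
by the Cauchy--Schwarz inequality, \eqref{eq:K1} and~\eqref{eq:comm}.

An operation $\Phi$ in $D_t(B^+)$ does not change $\|\chi_2-\psi\|_{B^+}$, and this is at most $\|\chi_2-\psi\|_{B^-}$. Using $\Phi\chi_2$ as a competitor for $I(B^+)$, we therefore find
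\[
W(\chi_2;D_t(B^+))\le I(B^-)-I(B^+)+C=w(B^+)-w(B^-)+C .
\]
Since $\chi_2(H^k)\le2E_1^k$, inequality~\eqref{eq:slice} gives
\[
\chi_2(Q(B))\ge-a'\bigl[w(B^+)-w(B^-)\bigr]-C(a+b)\delta^{-d}.
\]
On the other hand, \eqref{eq:chi}, \eqref{eq:K1} and~\eqref{eq:K2} imply
\begin{align*}
\psi(Q(B))=\psi(H)-\psi(K)&\ge\psi(H)-\chi_2(H)-L\|\chi-\psi\|_{B^-}+\chi_2(Q(B))-C\delta^{-d-1}\\
&\ge\psi(H)-I(B^-)+\chi_2(Q(B))-C\delta^{-d-1}.
\end{align*}
As $\psi(H)-I(B^-)\ge w(B^-)$, this proves~\eqref{eq:cool}. \qed

{\noindent\em Proof of Lemma~\ref{lem:weights}:} Write $f=g^M$. After multiplying by a constant we may assume $g\le1$. Lemma~\ref{lem:decomp} in the Appendix, applied to the densities $\varphi_{\delta_j}$, provides functions $f_j\ge0$ and a constant $c>0$. By part (b) of that lemma and~\eqref{eq:Hbound},
\[
\psi(T(f))\ge\int dt\sum_{j=0}^J\psi\bigl(Q_{\delta_j,t}(f_j(t,\cdot))\bigr)-C\,4^{-J}\psi(1+H),
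\]
where $t$ runs over a bounded interval.

Fix $t$, and put $U_j=\{x:g(t,x)>\frac25\,2^{-j}\}$. By part (a) of the lemma, we may use~\eqref{eq:layer} at scale $\delta_j$ with $\tau_j=C\delta_02^{-jM}$ and $\sigma_j=\frac12c\,2^{-jM}$. The set $\{f_j(t,\cdot)>\sigma_j\}$ contains $U_{j-1}$. If $\Lambda c_1\Lip g\le1/10$, the $\Lambda\delta_j$-neighbourhood of $\{f_j(t,\cdot)>0\}$ is contained in $U_j$. Therefore
\[
\psi\bigl(Q_{\delta_j,t}(f_j(t,\cdot))\bigr)\ge(\sigma_j-\tau_j)_+\,w(U_{j-1})-2a'\tau_j\,w(U_j)-C\beta_02^{-jM}\delta_j^{-d-1}.
\]
Since $a'\delta_0=c_1$, a small enough choice of $c_1$ makes $\sigma_{j+1}-\tau_{j+1}\ge2a'\tau_j$ for all $j$. Each negative multiple of $w$ is then absorbed by the positive term at the next scale. The only exception is the last, which is at least $-C2^{-JM}\psi(H)$. The remaining terms sum to at least $-C\beta_0\delta_0^{-d-1}$, because $M\ge d+2$. Integrating over $t$ completes the proof. \qed

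\subsection{Applications}

\subsubsection{Scale-invariant theories}

If dilations are unitarily implemented and $T_{00}$ has dimension $d$, the theories at different scales are unitarily equivalent. It is then enough to check B.1, (ii) or (iii) at $\ell=1$. This covers conformal field theories.

\begin{Cor}\label{cor:CFT}
Consider a scale-invariant theory obeying Axioms A and B, in which $\Omega$ is separating for $\Aa(O_1)$. Then at least one of the following holds.
\begin{enumerate}
\item $T(f)$ is bounded below for every regular weight $f$.
\item For every $\Lambda\ge1$ and $w_0>0$, the set $\SSS_1(\Lambda,w_0)$ has a weak-$*$ limit point on $\Aa(O_1)$ which is not normal.
\end{enumerate}
\end{Cor}
{\noindent\em Proof:} Suppose the second statement fails for some $\Lambda$ and $w_0$. The restrictions of the states in $\SSS_1(\Lambda,w_0)$ then form a relatively weakly compact subset of the predual of $\Aa(O_1)$. On such a set, a sequence of projections which tends strongly to zero does so uniformly (\cite{Tak}, Sect.~III.5). Since $\Omega$ is separating, $\omega(P_n)\to0$ implies $P_n\to0$ strongly. So (iii) holds, and Theorem~\ref{thm:main} applies. \qed

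\subsubsection{Other weights}

Suppose that~\eqref{eq:QEI} is known for a single nonzero test function $f\ge0$, regular or not. A shrunken and normalised copy of $f$ may serve as $u$ in (ii), so~\eqref{eq:QEI} holds for all regular weights. Thus QEIs of this form hold either for all regular weights or for no nonzero nonnegative test function.

Compact support is not essential. Let $f>0$ be smooth and integrable, with $|\partial^\alpha f|\le C_\alpha f$ for every $\alpha$. An example is $(1+t^2+|x|^2)^{-p}$ with $p>d/2$. Then
\[
f=\int f(z)\,f_z\,dz,\qquad f_z(y)=\frac{f(y)}{f(z)}\,\varphi^0(y-z).
\]
Each $f_z$ is regular, and the $M$th roots of these functions, translated to the origin, form a bounded set in $C_0^\infty$. Our constants are uniform on such a set. Hence (i) implies $T_\ell(f)\ge-C\int f$, where $T_\ell(f)$ is defined as a form by the integral over $z$.

\subsubsection{The scope of the conditions}

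We close with comments which are meant as orientation and are not proved here. A large static solution of a classical field equation has no energy to give up locally, since it minimises the energy for its boundary values. Free bosonic fields have such solutions of arbitrary amplitude; electrostatic fields are an example. One should therefore not expect (iii) for them. The Maxwell field nevertheless satisfies (ii), because it obeys a QEI. For the conformally coupled scalar field, a large constant background makes the fluctuations of the energy density large in both directions, and this is how (ii) should fail. The same is to be expected in any theory with a noncompact moduli space of vacua.

Self-interaction changes the picture. Solutions of $\Delta\phi=\phi^3$ in a ball are bounded in the interior, whatever their boundary values~\cite{Kel,Oss}. Condition (iii) is a quantum analogue of this fact, and we expect it to hold in interacting conformal theories without moduli, such as the critical Ising model in $d=3$. For such a theory, given Axioms A and B, the question raised in~\cite{FH} about spacetime averages is reduced to this compactness property.

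\appendix
\section{Decomposition of regular weights}

\begin{Lem}\label{lem:decomp}
Let $f=g^M$ be a regular weight with $g\le1$. There are constants $c_0,c,C>0$ with the following property. Let $0<\delta_0\le c_0$ and $\delta_j=2^{-j}\delta_0$, and let $\phi_j$ be any probability densities supported in $O_{\delta_j}$. Then there are smooth functions $f_j$ such that:
\begin{itemize}
\item[(a)] $0\le f_j\le C2^{-jM}$ and $\Lip f_j\le C2^{-j(M-1)}$. Moreover $f_j=0$ where $g\le\frac12\,2^{-j}$, and $f_j\ge c\,2^{-jM}$ where $g\ge\frac34\,2^{-j}$.
\item[(b)] For each $J$, the function $f-\sum_{j\le J}\phi_j*f_j$ is supported in $\supp g$ and has $C^m$ norm at most $C2^{-J(M-m)}$.
\end{itemize}
\end{Lem}
{\noindent\em Proof:} Choose a smooth function $\zeta$ on $[0,\infty)$ which equals $s^M$ on $[0,1]$, is a positive constant on $[2,\infty)$, and has $\zeta(s)/s^M$ strictly decreasing on $[1,\infty)$. Then $\vartheta(s)=\zeta(s)-2^{-M}\zeta(2s)$ vanishes for $s\le1/2$, is positive for $s>1/2$, and is constant for $s\ge2$. The layers $q_j=2^{-jM}\vartheta(2^jg)$ satisfy
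\[
\|q_j\|_{C^n}\le C_n2^{-j(M-n)},\qquad f-\sum_{j\le J}q_j=2^{-(J+1)M}\zeta(2^{J+1}g).
\]
Let $R_jF=F-\phi_j*F$, and define recursively
\[
e_0=0,\qquad f_j=q_j+e_j,\qquad e_{j+1}=R_jf_j .
\]
Then $e_j=\sum_{i<j}R_{j-1}\cdots R_i\,q_i$, and
\begin{equation}\label{eq:rem}
f-\sum_{j\le J}\phi_j*f_j=2^{-(J+1)M}\zeta(2^{J+1}g)+e_{J+1}.
\end{equation}

The operators $R_j$ commute with derivatives and obey $\|R_jF\|_\infty\le\min(2\|F\|_\infty,\ \delta_j\Lip F)$. In the $i$th term of $e_j$, use the second bound for the $n=\min(j-i,M+2)$ factors of largest index, and the first bound for the others. The $C^p$ norm of that term is then at most
\[
C_p\,2^{j-i}(\delta_02^{-j})^n\,2^{-i(M-n-p)}\le C_p'\,\delta_0\,2^{-(j-i)}\,2^{-j(M-p)} .
\]
Summing over $i$ gives $\|e_j\|_{C^p}\le C_p'\delta_02^{-j(M-p)}$.

The $i$th term is supported within distance $2\delta_i$ of $\{g\ge2^{-i-1}\}$. If $c_0$ is small, $e_j$ is therefore supported in $\{g\ge\frac34\,2^{-j}\}$. On that set $q_j$ is at least a fixed positive multiple of $2^{-jM}$, so it exceeds $2|e_j|$ after a further reduction of $c_0$. This proves (a), and (b) follows from~\eqref{eq:rem}. \qed

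\end{document}
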